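\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\prob}{\mathbb P}
\newcommand{\Noise}{\mathcal E}
\newcommand{\Risk}{\mathcal R}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}

\title[A Weyl law for Bayesian inversion]{A Weyl law and exact convergence
rates for Bayesian inversion with non-elliptic operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A Gaussian unknown $U$ on a closed $d$-dimensional manifold is to be
recovered from the measurement
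\[
M_\delta=AU+\delta\Noise,
\]
where $\Noise$ is white noise and the covariance of $U$ is elliptic of order
$-2r$. For hypoelliptic $A$, Kekkonen, Lassas and Siltanen bounded the error
of the conditional mean from above, with a loss of derivatives. Here the
error is determined asymptotically, constant included, in every Sobolev space
$H^\zeta$ in which it is finite, that is, for all $\zeta<r-d/2$. Its square
is asymptotic to an explicit phase space integral, unless the error has the
parametric order $\delta$, in which case the mean square constant is a trace.
The only assumption on the bounded operator $A$ is that $(A^*A)^{-1}$ is
pseudodifferential. No ellipticity, hypoellipticity, homogeneity or link with
the prior is required. For hypoelliptic problems, including the heat,
Kolmogorov and sub-Laplace equations, frequentist rates without loss are also
proved. When the principal symbols are homogeneous these rates are minimax,
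and the coverage of credible balls tends to one.
\end{abstract}

\maketitle

\noindent{\bf Keywords:} Bayesian inverse problem, convergence rate, Weyl
law, hypoelliptic operator, wave packet, credible set

\tableofcontents

\section{Introduction}

A physical quantity is often seen only through the equation it drives. A heat
source, for instance, is observed through noisy readings of the temperature
it produces. The heat equation damps oscillations in space by two orders and
oscillations in time by one, so the problem has no single degree of
ill-posedness. How accurately can the source be recovered?

We consider the model
\begin{equation}\label{model}
M_\delta=AU+\delta\Noise
\end{equation}
on a closed Riemannian manifold $N$ of dimension $d$. The unknown $U$ is a
centred Gaussian field whose covariance $C_U$ is an injective elliptic
pseudodifferential operator ($\Psi$DO) of order $-2r$. The white noise
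$\Noise$ is independent of $U$. The estimate is the conditional mean
$U_\delta=\E(U\,|\,M_\delta)$, which is also the MAP estimate.

Kekkonen, Lassas and Siltanen \cite[Theorem 1]{KLS} studied \eqref{model} for
injective hypoelliptic $A\in H\Psi_1^{-t,-t_0}$. They fix $s>d/2$, assume
$t>\max\{0,2s-r\}$, $t_0<2t+r$ and $\zeta<r-s-3(t_0-t)$, and obtain
\begin{equation}\label{old}
\E\|U_\delta-U\|_{H^\zeta}\le C\delta^{\nu_0},\qquad
\nu_0=\frac{\min\{r-s-\zeta-3(t_0-t),\ 2t-t_0+r\}}{t_0+r}.
\end{equation}

Sharp results are known when $A$ and the prior are closely tied. For
simultaneously diagonal operators, Freedman \cite{Fr} found exact asymptotics
in the direct problem, and Knapik, van der Vaart and van Zanten \cite{KVZ}
found rates and coverage in the inverse problem. Non-commuting operators are
treated in \cite{ALS,Ma,GVY,AM} and recently in \cite{DFG}. These works use a
two-sided link condition, which in the Sobolev scale reads
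$\|Au\|_{L^2}\asymp\|u\|_{H^{-t}}$. It fails for the heat, Kolmogorov and
sub-Laplace equations. One can instead use a scale adapted to the operator,
as is done for parabolic problems in \cite{KSV}, or study smooth functionals
of the unknown \cite{GK}. Allard and B\"olcskei \cite{AB} recently expressed
by a phase space integral the minimax risk of direct estimation over an
ellipsoid defined by one hypoelliptic operator on $\R^d$, under a regular
variation assumption.

In this paper \eqref{old} is replaced by an asymptotic equality, valid for a
much larger class of operators. The loss $3(t_0-t)$, the loss $s-d/2$ and the
restrictions relating $t$ and $t_0$ to $r$ all disappear. The formula says
that each point of phase space contributes the error of a scalar Wiener
filter. Such formulas are used in signal processing as approximations for
underspread processes \cite{HMKK}, and for elliptic operators with
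homogeneous symbols they belong to classical spectral theory \cite{Sh}. What
is new, to our knowledge, is that the formula holds with a small
\emph{relative} error however much the symbol of $(A^*A)^{-1}$ degenerates or
oscillates.

The proof combines three known ideas. The first is the variational
description of a parallel sum of operators \cite{AT}. The second is the use
of wave packets, after C\'ordoba and Fefferman \cite{CF}. The third is to
treat a symbol as a polynomial on small boxes, as in the work of Fefferman
and Phong \cite{Fe}; the Remez inequality \cite{BG} then controls the set
where the symbol is small.

Section \ref{sec:results} states the convergence results. Section
\ref{sec:random} describes the posterior variance, and Section
\ref{sec:proof} contains the proofs. Section \ref{sec:credible} treats
posterior contraction and the coverage of credible sets, a question left
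aside in \cite{KLS}. Appendix \ref{app} verifies the hypotheses for concrete
operators.

\subsection*{Notations}
\begin{itemize}
\item $\Lambda=(I-\Delta)^{1/2}$ and $\|u\|_s=\|\Lambda^su\|$, where
$\|\cdot\|$ and $(\cdot,\cdot)$ refer to $L^2=L^2(N)$. We fix a real
orthonormal basis with $\Lambda e_k=\lambda_ke_k$; recall that
$\lambda_k\asymp k^{1/d}$.
\item In local coordinates $z=(x,\xi)$, $dz=(2\pi)^{-d}dx\,d\xi$ and
$\lambda=\langle\xi\rangle=(1+|\xi|^2)^{1/2}$. The Riemannian length of $\xi$
is $|\xi|_x$.
\item $\Psi^m_\rho$, $\frac12<\rho\le1$, is the class of $\Psi$DOs whose full
symbols satisfy
$|\partial_x^\alpha\partial_\xi^\beta a|\lesssim
\lambda^{m+(1-\rho)|\alpha|-\rho|\beta|}$ locally uniformly in $x$. We put
$\Psi^m=\Psi^m_1$.
\item $H\Psi_\rho^{-t,-t_0}\subset\Psi_\rho^{-t}$ is the hypoelliptic class:
for large $\xi$ one has $\lambda^{-t_0}\lesssim|a|\lesssim\lambda^{-t}$ and
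$|\partial_x^\alpha\partial_\xi^\beta a|\lesssim
|a|\lambda^{(1-\rho)|\alpha|-\rho|\beta|}$.
\item Always $0<\delta\le1$. Constants in $\lesssim$, $\asymp$ and $O(\cdot)$
are independent of $\delta$ and of the point or box in phase space. The sign
$\sim$ means that the ratio tends to $1$ as $\delta\to0$.
\end{itemize}

\section{Convergence results}\label{sec:results}

Throughout, $r\ge0$ and the covariance $C_U\in\Psi^{-2r}$ is elliptic and
injective. Then $\Lambda^rC_U\Lambda^r$ is non-negative, injective and
Fredholm on $L^2$, so
\begin{equation}\label{prior}
(C_Uv,v)\asymp\|v\|_{-r}^2 .
\end{equation}
We choose a principal symbol $\sigma$ of $C_U$ that is positive everywhere.
Thus $\sigma\asymp\lambda^{-2r}$.

\subsection{Main result}
The assumption on the forward operator is the following.
\begin{itemize}
\item[(A)] \emph{$A:L^2\to L^2$ is real and bounded, and there are $t_0>0$
and $G\in\Psi_\rho^{2t_0}$ such that $A^*AG\phi=\phi$ for all
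$\phi\in C^\infty(N)$.}
\end{itemize}
Condition (A) holds for every injective $A\in H\Psi_\rho^{-t,-t_0}$ with
$t\ge0$, hence for all operators in \eqref{old}. It also holds, with
$G=PP^*$, when $A$ is a bounded inverse of an arbitrary differential operator
$P$ of order $t_0$. See Appendix \ref{app}.

Cover $N$ by finitely many charts $V_i$ in which the Riemannian volume is
Lebesgue measure. Such charts are obtained by replacing $x_1$ with a
primitive in $x_1$ of the volume density. Choose real
$\chi_i\in C_0^\infty(V_i)$ with $\sum\chi_i^2=1$, let $g_i$ be a full symbol
of $G$ in $V_i$, and define
\begin{equation}\label{I}
I_\zeta(\delta)=\sum_i\int\chi_i(x)^2\,(1+|\xi|_x^2)^\zeta\,
\frac{\delta^2|g_i(z)|\,\sigma(z)}{\sigma(z)+\delta^2|g_i(z)|}\,dz .
\end{equation}
For $\zeta<r-d/2$ this is finite and tends to $0$ with $\delta$. As
$\delta\downarrow0$, the ratio $\delta^{-2}I_\zeta(\delta)$ increases to
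\[
I_\zeta^*=\sum_i\int\chi_i(x)^2(1+|\xi|_x^2)^\zeta|g_i(z)|\,dz\le\infty .
\]

\subsubsection{Convergence in the Bayesian setting}

\begin{theorem}\label{thm:main}
Assume {\rm(A)} and let $\zeta<r-d/2$. Then $I_\zeta(\delta)\gtrsim\delta^2$,
and there is $\epsilon>0$ such that for every $1\le p<\infty$
\begin{align}
\big(\E\|U_\delta-U\|_\zeta^p\big)^{1/p}&\asymp I_\zeta(\delta)^{1/2},
\label{main1}\\
\bigg(\E\,\bigg|\frac{\|U_\delta-U\|_\zeta}{I_\zeta(\delta)^{1/2}}-1
\bigg|^p\bigg)^{1/p}&\lesssim
\bigg(\frac{\delta^2}{I_\zeta(\delta)}\bigg)^{\epsilon}.\label{main2}
\end{align}
As $\delta\to0$ there are two cases.
\begin{itemize}
\item[(i)] If $I_\zeta^*=\infty$, then
$\|U_\delta-U\|_\zeta/I_\zeta(\delta)^{1/2}\to1$ in $L^p(\prob)$ for every
$p<\infty$.
\item[(ii)] If $I_\zeta^*<\infty$, then
$\delta^{-2}\,\E\|U_\delta-U\|_\zeta^2\to
\sum_k\lambda_k^{2\zeta}(Ge_k,e_k)\in(0,\infty)$.
\end{itemize}
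No estimator based on $M_\delta$ makes the left side of \eqref{main1}
smaller. If $\zeta\ge r-d/2$, then $U_\delta-U\notin H^\zeta$ almost surely.
\end{theorem}

We say that the problem is \emph{homogeneous} if $G$ and $C_U$ are classical
$\Psi$DOs, with homogeneous principal symbols $g_0$ and $\sigma_0$ of degrees
$2t_0$ and $-2r$, and $g_0\not\equiv0$. The function $g_0\ge0$ may vanish,
even on an open set. Below, $S^*N$ is the unit cosphere bundle with its
Riemannian measure.

\begin{corollary}\label{cor}
Assume {\rm(A)}, let $\zeta<r-d/2$ and put
$\theta=(r-d/2-\zeta)/(t_0+r)$. Then
\begin{equation}\label{rates}
\E\|U_\delta-U\|_\zeta\lesssim\varepsilon_\delta:=
\begin{cases}
\delta^\theta,&\theta<1,\\
\delta\sqrt{\log(e/\delta)},&\theta=1,\\
\delta,&\theta>1.
\end{cases}
\end{equation}
If the problem is homogeneous and $\theta\le1$, then
$\E\|U_\delta-U\|_\zeta\sim\Gamma^{1/2}\varepsilon_\delta$ and
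$I_\zeta(\delta)\sim\Gamma\varepsilon_\delta^2$, where
\[
\Gamma=\frac{c_\theta}{(2\pi)^d(t_0+r)}\int_{S^*N}g_0^\theta\sigma_0^{1-\theta},
\qquad c_\theta=\frac{\pi}{2\sin\pi\theta}\quad(\theta<1),\qquad c_1=1 .
\]
\end{corollary}

The rate \eqref{rates} is strictly faster than \eqref{old}, except when
$t=t_0$ and $\zeta\le-s-t$, where both equal $\delta$. The upper bound
\eqref{rates} alone needs only operator monotonicity, in the spirit of
\cite{Ma}. The substance of Theorem \ref{thm:main} is the exact size of the
error, which the order $t_0$ does not determine.

\begin{remark}
Let $A\in H\Psi_\rho^{-t,-t_0}$ have symbol $a$. Then $|g_i||a|^2\to1$ as
$\xi\to\infty$, and bounded frequencies contribute $O(\delta^2)$ to
\eqref{I}. So in case (i) we may integrate over large $|\xi|$ only and
replace the fraction in \eqref{I} by $(\delta^{-2}|a|^2+\sigma^{-1})^{-1}$.
\end{remark}

\begin{example}
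Let $N=\T^1\times M$, where $M$ is a closed surface and $x_0\in\T^1$ is time.
For a smooth conductivity $\gamma>0$ on $N$ let
$A=(1+\partial_{x_0}-\operatorname{div}_M\gamma\nabla_M)^{-1}$, and take
$C_U=(I-\Delta)^{-5}$. In general $A$ and $C_U$ do not commute. For $\zeta=0$
we have $\theta=1/2$ and $g_0^{1/2}=\gamma|\xi'|_x^2$, where $\xi'$ is the
spatial frequency. Since $\int_{S^2}|\xi'|^2=8\pi/3$,
\[
\E\|U_\delta-U\|_{L^2}\sim\Big(\frac1{42\pi}\int_N\gamma\Big)^{1/2}\delta^{1/2}.
\]
Inserting $t=1$, $t_0=2$ in \eqref{old} would give an exponent below $1/14$.
\end{example}

\begin{example}
On $\T^2$ let $A$ be the Fourier multiplier $g^{-1/2}$, where
$g=\lambda^{2t}+\lambda^{2t_0}\phi(\xi_2/\lambda^\rho)$, $0<t<t_0$, and
$\phi\ge0$ is an even bump function with $\phi(0)>0$. For $r>1$, summing
\eqref{I} over dyadic shells gives
\[
\E\|U_\delta-U\|_{L^2}\asymp
\delta^{\frac{r-1}{t+r}}+\delta^{\frac{r-(1+\rho)/2}{t_0+r}} .
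\]
For $\rho<1$ this is faster than \eqref{rates}, because the badly measured
frequencies occupy little volume.
\end{example}

\subsubsection{Convergence in the frequentist setting}
Let now $M_\delta^\dagger=Au^\dagger+\delta\Noise$ with $u^\dagger$ fixed.
Let $U_\delta^\dagger$ be the same linear estimator applied to
$M_\delta^\dagger$, and write $\E_{u^\dagger}$ for the expectation over the
noise. Here hypoellipticity is used, in the following form.
\begin{itemize}
\item[(B)] \emph{For each $s\ge0$ the operators $A$ and $A^*$ are bounded on
$H^s$, and $L=AG$ satisfies}
\[
\|[L,\Lambda^{2s}]\phi\|_{-s}\le\tfrac12\|L\phi\|_s+C_s\|L\phi\|,
\qquad\phi\in C^\infty(N).
\]
\end{itemize}
This holds for the hypoelliptic class above and for inverses of H\"ormander
operators; see Appendix \ref{app}.

\begin{theorem}\label{thm:freq}
Assume {\rm(A)} and {\rm(B)}. Let $\tau=r-d/2>0$ and
$\theta=\tau/(\tau+t_0+d/2)$. Then, uniformly in $u^\dagger\in H^\tau$,
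\begin{equation}\label{freq}
\E_{u^\dagger}\|U_\delta^\dagger-u^\dagger\|^2\lesssim
\|u^\dagger\|_\tau^2\,\delta^{2\theta}+I_0(\delta)\lesssim
(1+\|u^\dagger\|_\tau^2)\,\delta^{2\theta}.
\end{equation}
If the problem is homogeneous, this rate is minimax:
\[
\inf_{\widehat U}\sup_{\|u^\dagger\|_\tau\le1}
\E_{u^\dagger}\|\widehat U-u^\dagger\|^2\asymp\delta^{2\theta},
\]
where the infimum is over all estimators based on $M_\delta^\dagger$.
\end{theorem}

In \cite[Theorem 2]{KLS} the exponent is $2(\tau-3(t_0-t))/(t_0+r)$, with
$\tau<r-d/2$.

\section{Generalised random variables and the posterior variance}
\label{sec:random}

\subsection{The posterior distribution}
The field $U$ takes values in $H^\zeta$ for $\zeta<r-d/2$. As $C_U$ is
bounded on $L^2$, the pairing $\langle U,v\rangle$ extends in mean square to
all $v\in L^2$. We read \eqref{model} as
$\langle M_\delta,\psi\rangle=\langle U,A^*\psi\rangle+
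\delta\langle\Noise,\psi\rangle$ for $\psi\in L^2$. Gaussian conditioning is
orthogonal projection. Therefore
\[
\langle U_\delta,v\rangle=\langle M_\delta,S_\delta v\rangle,\qquad
S_\delta=(AC_UA^*+\delta^2)^{-1}AC_U,
\]
and $U-U_\delta$ is a centred Gaussian field independent of $M_\delta$. Its
covariance $C_\delta$, the posterior covariance, satisfies
\begin{equation}\label{q}
q_\delta(v):=(C_\delta v,v)=\min_{\psi\in L^2}
\big\{\|C_U^{1/2}(v-A^*\psi)\|^2+\delta^2\|\psi\|^2\big\},
\end{equation}
with minimiser $\psi=S_\delta v$. The operators are real, so \eqref{q} holds
for complex $v$ and $\psi$ as well. Put
$B_\delta=\Lambda^\zeta C_\delta\Lambda^\zeta$ and
\begin{equation}\label{risk}
\Risk_\zeta(\delta)=\E\|U_\delta-U\|_\zeta^2=\Tr B_\delta
=\sum_k\lambda_k^{2\zeta}q_\delta(e_k).
\end{equation}

We use these standard facts \cite{Bo,GN}. If $Z$ is a centred Gaussian
vector with covariance $B$ in a separable Hilbert space, then
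\begin{equation}\label{gauss}
(\E\|Z\|^p)^{1/p}\asymp(\Tr B)^{1/2},\qquad
\big(\E\big|\|Z\|-(\Tr B)^{1/2}\big|^p\big)^{1/p}\lesssim\|B\|^{1/2},
\end{equation}
with constants depending only on $p$. These are the equivalence of Gaussian
moments and Gaussian concentration. Anderson's inequality says that
$\prob(\|Z+u\|\le y)\le\prob(\|Z\|\le y)$ for all $u$ and $y$. Finally, a sum
of squares of centred jointly Gaussian variables is almost surely infinite if
its mean is infinite.

\subsection{Two-sided bounds for the variance}
By (A), $A^*A$ has dense range and is therefore injective. For smooth
$\phi,\phi'$ we have $\phi=A^*(AG\phi)$, so
\begin{equation}\label{Gpos}
(G\phi,\phi')=(AG\phi,AG\phi'),\qquad(G\phi,\phi)\ge\|A\|^{-2}\|\phi\|^2 .
\end{equation}

\begin{lemma}\label{lem:var}
For $v,f\in C^\infty(N)$ put
\[
F=(C_U(v-f),v-f)+\delta^2(Gf,f),\qquad e=\delta^2Gf-C_U(v-f).
\]
Then $0\le F-q_\delta(v)\lesssim\|e\|_r^2$. Moreover,
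\begin{equation}\label{crude}
\delta^2\|v\|_{-r}^2\lesssim q_\delta(v)\le\min\{(C_Uv,v),\ \delta^2(Gv,v)\}.
\end{equation}
\end{lemma}

\begin{proof}
Write $\psi=AGf+\psi'$. The expression in braces in \eqref{q} becomes
\[
F+2\re(e,A^*\psi')+\|C_U^{1/2}A^*\psi'\|^2+\delta^2\|\psi'\|^2 .
\]
It equals $F$ for $\psi'=0$. With $y=\|A^*\psi'\|_{-r}$, it is by
\eqref{prior} at least $F-2\|e\|_ry+cy^2\ge F-c^{-1}\|e\|_r^2$. The upper
bounds in \eqref{crude} correspond to $f=0$ and $f=v$. The lower bound
follows from $\|v\|_{-r}\le\|v-A^*\psi\|_{-r}+\|A\|\|\psi\|$.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proof}

Here is the plan. The trace \eqref{risk} is an integral of $q_\delta$ over
wave packets. A packet centred at $z$ is an approximate eigenfunction of both
$C_U$ and $G$, so Lemma \ref{lem:var} evaluates $q_\delta$ on it. This breaks
down where the symbol of $G$ is much smaller than at nearby points. On small
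boxes the symbol is nearly a polynomial, so such points fill only a small
fraction of each box. The noise level enters only through Lemma
\ref{lem:var}, and no calculus with a parameter is needed.

Fix $0<\kappa<\rho-\frac12$. We work in one chart and write $V$, $\chi$, $g$
for $V_i$, $\chi_i$, $g_i$. Let $K\subset V$ be a compact neighbourhood of
$\supp\chi$, and let $\tilde\chi\in C_0^\infty(V;[0,1])$ equal $1$ near $K$.
Define unitary operators on $L^2(\R^d)$ by
\[
W_z\Phi(y)=\lambda^{d/4}e^{i(y-x)\cdot\xi}\,\Phi(\lambda^{1/2}(y-x)).
\]

\begin{definition}
Let $z$ range over a subset of $K\times\R^d$. A family in $C^\infty(N)$ is
negligible if each of its $C^k$ norms is $O(\lambda^{-\ell})$ for every
$\ell$. We call $v_z$ a packet family if $v_z-\tilde\chi W_z\Phi_z$ is
negligible for some family $\Phi_z$ bounded in the Schwartz space
$\mathcal S(\R^d)$.
\end{definition}

The choice of $\tilde\chi$ is immaterial, because $(1-\tilde\chi)W_z\Phi_z$
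is $O(\lambda^{-\ell})$ in $\mathcal S$ for every $\ell$. For two packet
families and $\langle\xi'\rangle\asymp\lambda$ we have
\begin{equation}\label{orth}
|(v_z,v'_{z'})|\lesssim
\big(1+\lambda^{1/2}|x-x'|+\lambda^{-1/2}|\xi-\xi'|\big)^{-2d-1}.
\end{equation}
Indeed, $(W_z\Phi_z,W_{z'}\Phi'_{z'})$ decays rapidly in
$\lambda^{1/2}|x-x'|$ and, by Plancherel's theorem, in
$\lambda^{-1/2}|\xi-\xi'|$. The other terms are $O(\lambda^{-\ell})$, while
the bracket is $O(\lambda^{1/2})$.

The first lemma allows the error to be measured by the local size of a symbol
instead of its order.

\begin{lemma}\label{lem:packet}
Let $B\in\Psi_\rho^m$ have full symbol $b$ in $V$, and let $v_z$ be a packet
family. Suppose that, for the points $z$ considered,
$w(z)\gtrsim\lambda^{-\ell_0}$ for some $\ell_0$ and
\begin{equation}\label{weight}
|\partial_x^\alpha\partial_\xi^\beta b(z)|\le C_{\alpha\beta}\,w(z)\,
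\lambda^{(\frac12-\kappa)|\alpha|-(\frac12+\kappa)|\beta|}
\quad\text{for all }\alpha,\beta .
\end{equation}
Then $Bv_z=b(z)v_z+\lambda^{-\kappa}w(z)v_z'$ with a packet family $v'_z$.
\end{lemma}

\begin{proof}
A smoothing operator sends $v_z$ to a negligible family, since each
integration by parts against $e^{iy\cdot\xi}$ gains $\lambda^{-1/2}$.
Negligible families remain negligible when we apply $B$ or multiply by
polynomially bounded factors. We may therefore multiply $b$ by a cutoff in
$V$ equal to $1$ near $\supp\tilde\chi$, and work on $\R^d$ with
\[
b(y,D)W_z\Phi_z=W_z\,b_z(y,D)\Phi_z,\qquad
b_z(y,\omega)=b(x+\lambda^{-1/2}y,\ \xi+\lambda^{1/2}\omega).
\]
Put $a_z=\lambda^\kappa w(z)^{-1}(b_z-b(z))$. We must show that
$a_z(y,D)\Phi_z$ is bounded in $\mathcal S$.

By \eqref{weight}, every derivative of $a_z$ at $(0,0)$ is bounded in $z$.
Considering $|\omega|\le\lambda^{1/2}/2$ and its complement separately gives
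$\langle\omega\rangle^{-2}\lesssim
\langle\xi+\lambda^{1/2}\omega\rangle/\lambda\lesssim\langle\omega\rangle$.
The symbol estimates then yield, for all $(y,\omega)$,
\[
|\partial^\gamma b_z(y,\omega)|\le C_\gamma
\lambda^{m-(\rho-\frac12)|\gamma|}\langle\omega\rangle^{n_\gamma}.
\]
Fix $n\ge1$ with $m-(\rho-\frac12)n\le-\kappa-\ell_0$. For $|\gamma|\ge n$ we
get $|\partial^\gamma a_z|\le C_\gamma\langle\omega\rangle^{n_\gamma}$.
Taylor's formula at the origin handles $|\gamma|<n$. Altogether
$|\partial^\gamma a_z|\le
C_\gamma\langle y\rangle^n\langle\omega\rangle^{n'_\gamma}$ for all $\gamma$.
Integration by parts in $\omega$ now bounds
$|y^\alpha\partial_y^\beta a_z(y,D)\Phi_z|$ by
$C_{\alpha\beta}\langle y\rangle^n$. As $n$ is independent of $\alpha$ and
$\beta$, the claim follows.
\end{proof}

The weight $w=\lambda^m$ is always admissible. Since $\Lambda^s\in\Psi^s$,
with principal symbol $(1+|\xi|_x^2)^{s/2}$ \cite{Sh}, we see that
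$\lambda^{-s}\Lambda^sv_z$ is a packet family. In particular
$\|v_z\|_s\lesssim\lambda^s$.

Next we construct packets that compute traces exactly.

\begin{lemma}\label{lem:frame}
There is a bounded family $\Phi_\xi\in\mathcal S$, continuous in $\xi$ and
with $\|\Phi_\xi\|=1+O(\lambda^{-1/2})$, such that $\varphi_z=W_z\Phi_\xi$
satisfies
\begin{equation}\label{frame}
\int_{\R^{2d}}|(u,\varphi_z)|^2\,dz=\|u\|^2,\qquad u\in L^2(\R^d).
\end{equation}
\end{lemma}

\begin{proof}
Take a real $\Theta\in C_0^\infty(\{|\omega|<\frac12\})$ with $\|\Theta\|=1$.
Using the unitary Fourier transform, set
\[
\widehat\varphi_z(\eta)=e^{-ix\cdot\eta}\langle\eta\rangle^{-d/4}\,
\Theta\big(\langle\eta\rangle^{-1/2}(\eta-\xi)\big).
\]
Plancherel's theorem in $x$, followed by integration in $\xi$, gives
\eqref{frame}. We have $\varphi_z=W_z\Phi_\xi$ with
$\widehat\Phi_\xi(\omega)=k^{-d/4}\Theta(k^{-1/2}\omega)$, where
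$k=\langle\xi+\lambda^{1/2}\omega\rangle/\lambda$. On the support,
$|\eta-\xi|\le\langle\eta\rangle/2$, so $\frac23\le k\le2$ and $|\omega|<1$.
There $k-1$ and all its $\omega$-derivatives are $O(\lambda^{-1/2})$. This
proves the remaining claims.
\end{proof}

We turn to the symbol of $G$. For $j\ge1$ let
$n_j=\lfloor(\frac12-\kappa)j\rfloor$. Divide
$\R^d\times\{2^j\le|\xi|_\infty<2^{j+1}\}$ into dyadic boxes $Q$ with sides
$2^{-n_j}$ in $x$ and $2^{j-n_j}$ in $\xi$. We call $j$ the generation of
$Q$. Then $\lambda\asymp2^j$ on $Q$, and $|Q|\asymp2^{2\kappa dj}$. Let
$\mathcal Q$ consist of the boxes of generation $j\ge j_0$ that meet
$\supp\chi\times\R^d$. For large $j_0$ they lie in $K\times\R^d$. Put
\[
w_Q=\sup_Q|g| .
\]

We shall use the Remez inequality of Brudnyi and Ganzburg \cite{BG}. If $P$
is a polynomial of degree at most $n$ and $E\subset[0,1]^k$ has positive
measure, then
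\begin{equation}\label{remez}
\sup_{[0,1]^k}|P|\le(4k/|E|)^n\sup_E|P| .
\end{equation}
The complex case follows from the real one applied to $\re(e^{i\phi}P)$.

\begin{lemma}\label{lem:box}
There is $n\ge1$ such that the following holds when $j_0$ is large. For
$Q\in\mathcal Q$ of generation $j$ we have $w_Q\gtrsim1$ and
\begin{equation}\label{sublevel}
|\{z\in Q:\ |g(z)|<y\,w_Q\}|\lesssim y^{1/n}|Q|,\qquad2^{-j}\le y\le1 .
\end{equation}
For each packet family $v_z$ there is a packet family $v'_z$ with
\begin{equation}\label{Gpacket}
Gv_z=|g(z)|\,v_z+2^{-\kappa j}w_Q\,v'_z,\qquad z\in Q\in\mathcal Q .
\end{equation}
\end{lemma}

\begin{proof}
Map $Q$ affinely onto the unit cube, and let $g_Q$ be the resulting function.
Its derivatives of order $k$ are $O(2^{j(2t_0-(\rho-\frac12-\kappa)k)})$.
Choose $n$ with $(\rho-\frac12-\kappa)n\ge2t_0+1$, and let $P_Q$ be the
Taylor polynomial of $g_Q$ of degree $n$ at the centre. Then
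$\|g_Q-P_Q\|_{C^k}\le C_k2^{-j}$ for every $k$. All norms on polynomials of
degree at most $n$ are equivalent, so
\[
\|g_Q\|_{C^k}\le C_k'(w_Q+2^{-j}).
\]
This is \eqref{weight} for $g$, with $w=w_Q+2^{-j}$ on $Q$.

Apply Lemma \ref{lem:packet} to $u_z=\tilde\chi\varphi_z$, whose norm tends
to $1$ as $\lambda\to\infty$. We get
\[
(Gu_z,u_z)/\|u_z\|^2=g(z)+O\big(2^{-\kappa j}(w_Q+2^{-j})\big).
\]
By \eqref{Gpos} the left side is real and at least $\|A\|^{-2}$. Hence for
large $j$ we have $w_Q\gtrsim1$ and $g(z)-|g(z)|=O(2^{-\kappa j}w_Q)$. Now
\eqref{Gpacket} follows from Lemma \ref{lem:packet}.

Finally, $\sup|P_Q|\asymp w_Q$ for large $j$. On the image of the set in
\eqref{sublevel} we have $|P_Q|\lesssim yw_Q+2^{-j}\lesssim y\sup|P_Q|$. So
\eqref{remez} gives \eqref{sublevel}.
\end{proof}

We can now compare the trace with the integral.

\begin{lemma}\label{lem:trace}
For $\zeta<r-d/2$ there is $a\in(0,1)$ such that
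\[
|\Risk_\zeta(\delta)-I_\zeta(\delta)|+\|B_\delta\|_{L^2\to L^2}\lesssim
\Risk_\zeta(\delta)^{1-a}\delta^{2a}.
\]
\end{lemma}

\begin{proof}
Write
\[
\mu(z)=\frac{\delta^2|g|\sigma}{\sigma+\delta^2|g|},\qquad
m_Q=\min\{2^{-2rj},\delta^2w_Q\},\qquad
J_s=\sum_Q2^{2sj}|Q|\,m_Q .
\]
The sum runs over the families $\mathcal Q$ of all the charts. Put
$\eta=2^{-\kappa j/2}$ and $\nu=\kappa/(4n)$. Call $z\in Q$ \emph{good} if
$|g(z)|\ge\eta w_Q$. By \eqref{sublevel}, the other points of $Q$ have
measure $O(2^{-2\nu j}|Q|)$. Note also that $\eta\le2^{-2\nu j}$.

\emph{Step 1: one packet.} Let $v=v_z$ be a packet family. By Lemmas
\ref{lem:packet} and \ref{lem:box}, so are $2^{2rj}C_Uv_z$ and
$w_Q^{-1}Gv_z$. Hence \eqref{crude} gives
\begin{equation}\label{all}
q_\delta(v_z)+\mu(z)\lesssim m_Q,\qquad z\in Q .
\end{equation}
At good points the same lemmas give packet families $v',v''$ with
\[
C_Uv=\sigma\,(v+\eta v'),\qquad Gv=|g|\,(v+\eta v'').
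\]
Use Lemma \ref{lem:var} with $f=\beta v$, where
$\beta=\sigma/(\sigma+\delta^2|g|)$ is evaluated at $z$. Then
\[
C_U(v-f)=\mu\,(v+\eta v'),\qquad\delta^2Gf=\mu\,(v+\eta v'').
\]
Thus $F=\mu(\|v\|^2+O(\eta))$. Since $\mu\le\sigma$, also
$\|e\|_r^2\lesssim\mu^2\eta^2\lambda^{2r}\lesssim\mu\eta^2$. Therefore
\begin{equation}\label{good}
q_\delta(v_z)=\mu(z)\big(\|v_z\|^2+O(\eta)\big)\quad\text{at good points},
\end{equation}
uniformly in $\delta$.

\emph{Step 2: the trace.} Applying \eqref{frame} to $\chi_i$ times the
eigenfunctions of $B_\delta$, we obtain
\begin{equation}\label{traceformula}
\Risk_\zeta=\sum_i\int_{\R^{2d}}q_\delta(\Lambda^\zeta\chi_i\varphi_z)\,dz .
\end{equation}
Consider one chart. If $x\notin\supp\chi$, then
$|\partial^\alpha\chi(y)|\lesssim|y-x|^\ell$ for every $\ell$. Hence every
$C^k$ norm of $\chi\varphi_z$ is $O(\lambda^{-\ell}\langle x\rangle^{-\ell})$
for every $\ell$. The remaining points not covered by $\mathcal Q$ form a
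bounded set. Since $q_\delta(v)\le\delta^2(Gv,v)$, the points outside the
boxes contribute $O(\delta^2)$ to \eqref{traceformula}. The same is true for
\eqref{I}.

On the boxes take $v_z=\lambda^{-\zeta}\Lambda^\zeta\chi\varphi_z$. Lemma
\ref{lem:packet}, applied to $\Lambda^\zeta\chi$ and $\tilde\chi\varphi_z$,
shows that this is a packet family with
\[
\lambda^{2\zeta}\|v_z\|^2=\chi(x)^2(1+|\xi|_x^2)^\zeta+O(\lambda^{2\zeta-\kappa}).
\]
Use \eqref{good} at good points and \eqref{all} at the others. The
contributions of $Q$ to \eqref{traceformula} and \eqref{I} then differ by
$O(2^{2(\zeta-\nu)j}|Q|m_Q)$. Hence
\begin{equation}\label{step2}
|\Risk_\zeta-I_\zeta|\lesssim J_{\zeta-\nu}+\delta^2 .
\end{equation}

\emph{Step 3: the operator norm.} Define $T_Q:L^2(Q)\to L^2(N)$ by
$T_Qf=\int_Qf(z)\chi\varphi_z\,dz$. By \eqref{frame} and Step 2,
\[
B_\delta-\sum_QB_\delta^{1/2}T_QT_Q^*B_\delta^{1/2}
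\]
is non-negative with trace $O(\delta^2)$. The norm of the term with index $Q$
is the supremum of $q_\delta(u)$ over $u=\int_Qf(z)\lambda^\zeta v_z\,dz$
with $\|f\|_{L^2(Q)}=1$. Apply \eqref{orth} to $v_z$ paired with
$2^{2rj}C_Uv_z$, and then with $w_Q^{-1}Gv_z$. Schur's test gives
\[
(C_Uu,u)\lesssim2^{2(\zeta-r)j},\qquad(Gu,u)\lesssim2^{2\zeta j}w_Q .
\]
So $q_\delta(u)\lesssim2^{2\zeta j}m_Q$ by \eqref{crude}. As
$|Q|\gtrsim2^{2\nu j}$, we conclude that
\begin{equation}\label{step3}
\|B_\delta\|\lesssim J_{\zeta-\nu}+\delta^2 .
\end{equation}

\emph{Step 4: the remainder.} By \eqref{sublevel} there is a fixed $y_0>0$
such that, for large $j$, we have $|g|\ge y_0w_Q$ on at least half of $Q$.
For large $j$ these points are good, and at them $\mu\gtrsim m_Q$. The packet
family $\lambda^{-\zeta}\Lambda^\zeta\tilde\chi\varphi_z$ has norm bounded
below for large $j$. So if $j_0$ was chosen large enough, \eqref{frame} and
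\eqref{good} give
\[
\Risk_\zeta\ge\Tr(\tilde\chi B_\delta\tilde\chi)
=\int q_\delta(\Lambda^\zeta\tilde\chi\varphi_z)\,dz
\gtrsim\sum_{Q\in\mathcal Q}2^{2\zeta j}|Q|m_Q .
\]
Summing over the charts, $J_\zeta\lesssim\Risk_\zeta$.

Fix $\zeta_0<\min\{\zeta-\nu,-t_0-d/2\}$. The boxes of generation $j$ have
total volume $O(2^{dj})$, and $w_Q\lesssim2^{2t_0j}$. Thus
$J_{\zeta_0}\lesssim\delta^2$. H\"older's inequality with
$a=\nu/(\zeta-\zeta_0)$ gives
\[
J_{\zeta-\nu}\le J_\zeta^{1-a}J_{\zeta_0}^a\lesssim\Risk_\zeta^{1-a}\delta^{2a}.
\]
Also $\delta^2\lesssim\Risk_\zeta$ by \eqref{crude}. The lemma follows from
\eqref{step2} and \eqref{step3}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Some box lies over a set where $\chi_i\ne0$, and $w_Q>0$ for it. Hence
$I_\zeta(\delta)\ge\delta^2I_\zeta(1)$ with $I_\zeta(1)>0$. Lemma
\ref{lem:trace} and $\delta^2\lesssim\Risk_\zeta$ give
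$I_\zeta\lesssim\Risk_\zeta$. With Young's inequality the lemma also gives
$\Risk_\zeta\le I_\zeta+\frac12\Risk_\zeta+C\delta^2$. So
$\Risk_\zeta\asymp I_\zeta$, and \eqref{main1} follows from \eqref{gauss}.
Again by \eqref{gauss},
\[
\big(\E\big|\|U_\delta-U\|_\zeta-I_\zeta^{1/2}\big|^p\big)^{1/p}\lesssim
\|B_\delta\|^{1/2}+|\Risk_\zeta-I_\zeta|^{1/2}\lesssim
I_\zeta^{1/2}(\delta^2/I_\zeta)^{a/2}.
\]
This is \eqref{main2}, and (i) follows.

For (ii), $\delta^{-2}q_\delta(e_k)$ increases as $\delta\downarrow0$, by
\eqref{q}. Lemma \ref{lem:var} with $f=v=e_k$ shows that the limit is
$(Ge_k,e_k)>0$. Apply monotone convergence in \eqref{risk}. The limit is
finite because $\Risk_\zeta\asymp I_\zeta\le\delta^2I_\zeta^*$.

Optimality among all estimators is Anderson's inequality, applied
conditionally on $M_\delta$. If $\zeta\ge r-d/2$, then
$\Risk_\zeta\gtrsim\delta^2\sum_k\lambda_k^{2\zeta-2r}=\infty$ by
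\eqref{crude}. So $\|U_\delta-U\|_\zeta=\infty$ almost surely.
\end{proof}

From now on $h=\delta^{1/(t_0+r)}$.

\begin{proof}[Proof of Corollary \ref{cor}]
The integrand of \eqref{I} is
$O(\lambda^{2\zeta}\min\{\lambda^{-2r},\delta^2\lambda^{2t_0}\})$. Splitting
the integral at $\lambda=1/h$ gives \eqref{rates}.

In the homogeneous case $|g_i|=g_0+O(\lambda^{2t_0-1})$ and
$\sigma=\sigma_0+O(\lambda^{-2r-1})$ for $|\xi|_x\ge1$. The region
$|\xi|_x\le1$ contributes $O(\delta^2)$. If $\theta<1$, substitute
$\xi=\xi'/h$. Dominated convergence gives
\[
\delta^{-2\theta}I_\zeta(\delta)\to\frac1{(2\pi)^d}\int_{S^*N}\int_0^\infty
\frac{g_0\sigma_0\,k^{2\zeta+2t_0+d-1}}{\sigma_0+g_0k^{2(t_0+r)}}\,dk .
\]
Where $g_0>0$, put $y=g_0k^{2(t_0+r)}/\sigma_0$. Since
$\int_0^\infty y^{-\theta}(1+y)^{-1}dy=\pi/\sin\pi\theta$, the limit equals
$\Gamma$.

If $\theta=1$, the region $|\xi|_x\ge1/h$ also contributes $O(\delta^2)$. For
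$1\le|\xi|_x\le1/h$ the fraction in \eqref{I} is
$\delta^2g_0+O(\delta^2\lambda^{2t_0}(\lambda^{-1}+(h\lambda)^{2(t_0+r)}))$.
As $2\zeta+2t_0=-d$, we get
$I_\zeta=(2\pi)^{-d}\delta^2\log(1/h)\int_{S^*N}g_0+O(\delta^2)$. In both
cases Theorem \ref{thm:main}(i) completes the proof.
\end{proof}

For Theorem \ref{thm:freq} put $E_\delta=I-A^*S_\delta$. Then
\begin{equation}\label{split}
U_\delta^\dagger-u^\dagger=-E_\delta^*u^\dagger+Z_\delta,
\end{equation}
where $Z_\delta$ is centred Gaussian with covariance
$\delta^2S_\delta^*S_\delta$. By \eqref{q} this covariance is at most
$C_\delta$. It remains to bound the bias.

\begin{lemma}\label{lem:bias}
Assume {\rm(A)}, {\rm(B)} and $r>0$. Then
$\|E_\delta^*u\|\lesssim h^s\|u\|_s$ for $0\le s\le r$.
\end{lemma}

\begin{proof}
By duality it suffices to prove $\|E_\delta v\|_{-s}\lesssim h^s\|v\|$ for
smooth $v$. By interpolation we only need $s=r$ and $s=0$.

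Let $f$ be the part of $v$ with $\lambda_k\le1/h$. Then \eqref{prior},
\eqref{q} and Lemma \ref{lem:var} give
\[
\|E_\delta v\|_{-r}^2\lesssim q_\delta(v)\lesssim
\|v-f\|_{-r}^2+\delta^2\|f\|_{t_0}^2\lesssim h^{2r}\|v\|^2 .
\]

For $s=0$ let instead $f=A^*S_\delta v$. The definition of $S_\delta$ gives
$\delta^2f=A^*AC_U(v-f)$. The operator $A^*AC_U$ gains $2r$ derivatives, so
$f$ is smooth. As $A^*A$ is injective, we obtain
\begin{equation}\label{euler}
(C_U+\delta^2G)f=C_Uv .
\end{equation}
By \eqref{Gpos} and (B),
\[
\re(Gf,\Lambda^{2r}f)=\|Lf\|_r^2+\re(Lf,[L,\Lambda^{2r}]f)
\ge-C\|Lf\|^2=-C(Gf,f).
\]
Since $\Lambda^r[\Lambda^r,C_U]\in\Psi^{-1}$, \eqref{prior} and interpolation
give
\[
\re(C_Uf,\Lambda^{2r}f)\ge2c\|f\|^2-C'\|f\|_{-1/2}^2\ge c\|f\|^2-C(C_Uf,f),
\]
after enlarging $C$. Pair \eqref{euler} with $(\Lambda^{2r}+C)f$ and take
real parts. The result is $c\|f\|^2\lesssim\|v\|\|f\|$. Hence
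$\|E_\delta v\|=\|v-f\|\lesssim\|v\|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:freq}]
We have $h^\tau=\delta^\theta$ and
$\E\|Z_\delta\|^2\le\Risk_0\asymp I_0\lesssim\delta^{2\theta}$. So
\eqref{split} and Lemma \ref{lem:bias} give \eqref{freq}.

Suppose the problem is homogeneous, so that $\Risk_0\asymp h^{2\tau}$. Let
$\Pi$ be the projection onto the span of the $e_k$ with $\lambda_k\le\ell/h$.
By \eqref{crude},
\[
\Risk_0\le\delta^2\Tr(\Pi G\Pi)+C(h/\ell)^{2\tau}.
\]
For a large fixed $\ell$ this gives $\Tr(\Pi G\Pi)\gtrsim h^{-2t_0-d}$. The
operator $\Pi G\Pi$ has rank $O(h^{-d})$ and norm $O(h^{-2t_0})$. It must
therefore have $n\asymp h^{-d}$ eigenvalues of size $\asymp h^{-2t_0}$. Let
$X$ be the real span of the corresponding eigenfunctions. For $\phi\in X$ and
$u=G\phi$ we have $\|u\|\gtrsim h^{-2t_0}\|\phi\|$, and hence
\[
\|u\|_\tau\lesssim\|\phi\|_{\tau+2t_0}\lesssim h^{-\tau}\|u\|,\qquad
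\|Au\|^2=(u,\phi)\lesssim h^{2t_0}\|u\|^2 .
\]

Take an orthonormal basis $u_1,\dots,u_n$ of $GX$ and consider the $2^n$
functions $c\,h^r\sum_i\pm u_i$. For small fixed $c$ they lie in the unit
ball of $H^\tau$. Two of them that differ in the $i$th sign only produce data
with Kullback--Leibler divergence $2c^2h^{2r}\delta^{-2}\|Au_i\|^2\le1$. In
this situation Assouad's lemma \cite[Theorem 2.12]{Ts} says that any
estimator of the signs makes, for some sign vector, $\gtrsim n$ errors on
average. The minimax risk is thus $\gtrsim nh^{2r}\asymp\delta^{2\theta}$.
\end{proof}

\section{Posterior distribution and credible balls}\label{sec:credible}

The posterior distribution is $N(U_\delta,C_\delta)$. For data
$M_\delta^\dagger$ we denote it by
$P_{M_\delta^\dagger}=N(U_\delta^\dagger,C_\delta)$. Fix a level in $(0,1)$.
Let $\varrho_{\delta,\zeta}$ be the radius of the $H^\zeta$-ball about the
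posterior mean that has this posterior mass. It does not depend on the data.

\subsection{Credible balls in the Bayesian setting}

\begin{theorem}\label{thm:radius}
In case {\rm(i)} of Theorem \ref{thm:main} we have
$\varrho_{\delta,\zeta}\sim I_\zeta(\delta)^{1/2}$, whatever the level.
\end{theorem}

\begin{proof}
The ratio $\varrho_{\delta,\zeta}/I_\zeta^{1/2}$ is a fixed quantile of
$\|U_\delta-U\|_\zeta/I_\zeta^{1/2}$, which tends to $1$ in probability.
\end{proof}

\subsection{Contraction and coverage in the frequentist setting}
For diagonal problems, conservative coverage of the following kind was proved
in \cite{KVZ}.

\begin{theorem}\label{thm:cover}
Under the assumptions of Theorem \ref{thm:freq}, uniformly in
$u^\dagger\in H^\tau$ and $y>0$,
\begin{equation}\label{contract}
\E_{u^\dagger}P_{M_\delta^\dagger}\{u:\ \|u-u^\dagger\|\ge y\delta^\theta\}
\lesssim(1+\|u^\dagger\|_\tau^2)\,y^{-2}.
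\end{equation}
If the problem is homogeneous, then for each $u^\dagger\in H^\tau$
\[
\|U_\delta^\dagger-u^\dagger\|/\varrho_{\delta,0}\to\sqrt\theta<1
\quad\text{in probability}.
\]
In particular, the $L^2$ credible ball contains $u^\dagger$ with probability
tending to one.
\end{theorem}

\begin{proof}
The posterior expectation of $\|u-u^\dagger\|^2$ is
$\|U_\delta^\dagger-u^\dagger\|^2+\Risk_0$. So \eqref{contract} follows from
Markov's inequality and \eqref{freq}.

In the homogeneous case
$\varrho_{\delta,0}^2\sim\Risk_0(\delta)\sim\Gamma\delta^{2\theta}$. By Lemma
\ref{lem:bias}, the maps $h^{-\tau}E_\delta^*:H^\tau\to L^2$ are uniformly
bounded and tend to zero on the dense subspace $H^r$. The bias in
\eqref{split} is therefore $o(\delta^\theta)$.

Using $S_\delta e_k$ as a competitor in \eqref{q} at noise level
$\sqrt y\,\delta$, and summing over $k$, gives
\[
\Risk_0(\sqrt y\,\delta)\le\Risk_0(\delta)+(y-1)\,\E\|Z_\delta\|^2,\qquad y>0 .
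\]
Every limit point $\theta'$ of $\E\|Z_\delta\|^2/\Risk_0(\delta)\in[0,1]$
thus satisfies $y^\theta\le1+(y-1)\theta'$ for all $y>0$. This forces
$\theta'=\theta$. The covariance of $Z_\delta$ has norm at most
$\|C_\delta\|$, which is $o(\Risk_0)$ by Lemma \ref{lem:trace}. By
\eqref{gauss}, $\|Z_\delta\|/\Risk_0^{1/2}\to\sqrt\theta$ in probability.
\end{proof}

\begin{remark}
The exponent $\kappa_0=2(\tau-3(t_0-t))/(t_0+r)$ printed in
\cite[Theorem 3]{KLS} is that of the \emph{squared} error in
\cite[Theorem 2]{KLS}. The number to compare with $\theta$ is $\kappa_0/2$.
Indeed, in the homogeneous case Theorem \ref{thm:radius} and Anderson's
inequality exclude contraction at any rate $o(\delta^\theta)$.
\end{remark}

\subsection{Discussion}
In the Bayesian setting the error depends on how much of phase space is badly
measured, and hypoellipticity plays no role. We used it only to bound the
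bias at a fixed truth outside the Cameron--Martin space $H^r$. The exponent
$\epsilon$ in \eqref{main2} has not been optimised, and the minimax and
coverage statements are proved only for homogeneous problems. Manifolds with
boundary, and forward operators for which $(A^*A)^{-1}$ is not
pseudodifferential, are not covered.

\appendix
\section{Operators satisfying the hypotheses}\label{app}

\subsection{Hypoelliptic pseudodifferential operators}
Let $A\in H\Psi_\rho^{-t,-t_0}$, with $t\ge0$, $t_0>0$ and symbol $a$, be
real and injective on $L^2$. By the calculus of \cite[Section 5]{Sh}, $A^*A$
is hypoelliptic and has a parametrix $G_1\in H\Psi_\rho^{2t_0,2t}$ with
symbol $|a|^{-2}(1+O(\lambda^{1-2\rho}))$ for large $\xi$. Write
$A^*AG_1=I+R$ with $R$ smoothing.

The space $A^*A(C^\infty)$ contains $(I+R)C^\infty$, which is closed and of
finite codimension in $C^\infty$. So it is closed. A distribution
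annihilating it solves $A^*Au=0$, hence is smooth, hence vanishes. Thus
$A^*A$ is a bijection of $C^\infty$, and by the open mapping theorem it has a
continuous inverse $G$. Since $G=G_1-GR$ and $GR$ is smoothing, (A) holds.
For $\rho=1$ this is \cite[Lemma 3]{KLS}.

The operator $L=AG$ is hypoelliptic, its symbol has size $|a|^{-1}$, and
$A^*L=I$. In the composition formula for $[L,\Lambda^{2s}]$ the leading terms
cancel. The others are $O(|a|^{-1}\lambda^{2s+1-2\rho})$, with the
corresponding bounds on derivatives. Hence
$[L,\Lambda^{2s}]A^*\in\Psi_\rho^{2s+1-2\rho}$, and
$\|[L,\Lambda^{2s}]\phi\|_{-s}\lesssim\|L\phi\|_{s+1-2\rho}$. Interpolation
gives (B).

\subsection{Solution operators}
Let $P\in\Psi_\rho^{t_0}$, and let $A$ be real and bounded on $L^2$. Suppose
that $AP\phi=\phi$ for smooth $\phi$ and $PAu=u$ for $u\in L^2$. The second
identity gives $A^*P^*\phi=\phi$. So (A) holds with $G=PP^*$, and $L=P^*$. If
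$P$ is classical with principal symbol $p_0$, then $g_0=|p_0|^2$.

An example that is not hypoelliptic is the damped wave operator
$(1+\partial_{x_0})^2-\Delta_M$ on $\T^1\times M$. Its eigenvalues have the
form $(1+i(k+\omega))(1+i(k-\omega))$ with $k,\omega$ real. They have modulus
at least one, so Theorem \ref{thm:main} applies to its inverse.

\subsection{H\"ormander operators}
Let $X_0,\dots,X_n$ be real vector fields whose iterated brackets, together
with the fields themselves, span every tangent space. Let
\[
P=\sum_{j=1}^nX_j^*X_j+X_0+k,
\]
where $k$ is smooth and $k>\frac12\operatorname{div}X_0$. This includes heat,
Kolmogorov and sub-Laplace operators. Integration by parts gives
\begin{equation}\label{energy}
\re(P\phi,\phi)=\re(P^*\phi,\phi)\asymp\sum_{j\ge1}\|X_j\phi\|^2+\|\phi\|^2 .
\end{equation}
By H\"ormander's theorem (\cite{Ho67}, \cite[Section 22.2]{Ho}), $P$ is
hypoelliptic, and there is $\epsilon_0>0$ such that
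$\|\phi\|_{s+2\epsilon_0}\lesssim\|P\phi\|_s+\|\phi\|_s$ for each real $s$.
The same holds for $P^*$. By interpolation and \eqref{energy}, the last term
may be replaced by $\|P\phi\|$, respectively $\|P^*\phi\|$.

The closure of $P$ in $L^2$ is injective with closed range, by
\eqref{energy}. The orthogonal complement of the range consists of smooth
solutions of $P^*u=0$, so it is trivial. Hence $A=P^{-1}$ exists, and (A)
holds with $t_0=2$ and $g_0=(\sum_{j\ge1}\xi(X_j)^2)^2$. The subelliptic
estimates show that $A$ and $A^*$ are bounded on $H^s$ for $s\ge0$.

To finish the proof of (B), let $L=P^*$ and
$D_s=\|\phi\|_s+\sum_{j\ge1}\|X_j\phi\|_s$. For each $m$ we can write
$[L,\Lambda^m]=B_0+\sum_{j\ge1}B_jX_j$ with $B_j\in\Psi^m$. Thus
$\|[L,\Lambda^{2s}]\phi\|_{-s}\lesssim D_s$. Applying \eqref{energy} to
$\Lambda^s\phi$ gives
\[
D_s^2\lesssim\|L\phi\|_{s-\epsilon_0}\|\phi\|_{s+\epsilon_0}+D_s\|\phi\|_s .
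\]
By the subelliptic estimate, $D_s\lesssim\|L\phi\|_{s-\epsilon_0}+\|L\phi\|$.
Interpolation gives (B).

These inverses need not belong to any class $H\Psi_\rho^{-t,-t_0}$ with
$\rho>\frac12$. The heat symbol $a=(1+i\xi_0+|\xi'|^2)^{-1}$, for example,
has $|\nabla_{\xi'}a|/|a|\asymp\lambda^{-1/2}$ for large $\xi$ on
$\xi_0=|\xi'|^2$. So the heat equation, a motivating example of \cite{KLS},
lies outside the symbol class used there, while Theorems
\ref{thm:main}--\ref{thm:cover} apply to it.

\begin{thebibliography}{99}

\bibitem{ALS} S. Agapiou, S. Larsson and A. M. Stuart, \emph{Posterior
contraction rates for the Bayesian approach to linear ill-posed inverse
problems}, Stochastic Process. Appl. 123 (2013), 3828--3860.

\bibitem{AM} S. Agapiou and P. Math\'e, \emph{Designing truncated priors for
direct and inverse Bayesian problems}, Electron. J. Stat. 16 (2022);
arXiv:2105.10254.

\bibitem{AB} T. Allard and H. B\"olcskei, \emph{Entropy and minimax risk of
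hypoelliptic pseudodifferential operators}, arXiv:2603.23744 (2026).

\bibitem{AT} W. N. Anderson and G. E. Trapp, \emph{Shorted operators II},
SIAM J. Appl. Math. 28 (1975), 60--71.

\bibitem{Bo} V. I. Bogachev, \emph{Gaussian Measures}, Amer. Math. Soc., 1998.

\bibitem{BG} Yu. A. Brudnyi and M. I. Ganzburg, \emph{On an extremal problem
for polynomials in $n$ variables}, Math. USSR Izv. 7 (1973), 345--356.

\bibitem{CF} A. C\'ordoba and C. Fefferman, \emph{Wave packets and Fourier
integral operators}, Comm. Partial Differential Equations 3 (1978),
979--1005.

\bibitem{DFG} E. Dolera, S. Favaro and M. Giordano, \emph{Posterior
contraction rates in Sobolev norms and Bayesian derivative estimation for
infinite-dimensional exponential families}, arXiv:2608.11130 (2026).

\bibitem{Fe} C. Fefferman, \emph{The uncertainty principle}, Bull. Amer.
Math. Soc. 9 (1983), 129--206.

\bibitem{Fr} D. Freedman, \emph{On the Bernstein--von Mises theorem with
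infinite-dimensional parameters}, Ann. Statist. 27 (1999), 1119--1141.

\bibitem{GN} E. Gin\'e and R. Nickl, \emph{Mathematical Foundations of
Infinite-Dimensional Statistical Models}, Cambridge Univ. Press, 2016.

\bibitem{GK} M. Giordano and H. Kekkonen, \emph{Bernstein--von Mises theorems
and uncertainty quantification for linear inverse problems}, SIAM/ASA J.
Uncertain. Quantif. 8 (2020); arXiv:1811.04058.

\bibitem{GVY} S. Gugushvili, A. W. van der Vaart and D. Yan, \emph{Bayesian
linear inverse problems in regularity scales}, Ann. Inst. Henri Poincar\'e
Probab. Stat. 56 (2020); arXiv:1802.08992.

\bibitem{HMKK} F. Hlawatsch, G. Matz, H. Kirchauer and W. Kozek,
\emph{Time-frequency formulation, design, and implementation of time-varying
optimal filters for signal estimation}, IEEE Trans. Signal Process. 48
(2000), 1417--1432.

\bibitem{Ho67} L. H\"ormander, \emph{Hypoelliptic second order differential
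equations}, Acta Math. 119 (1967), 147--171.

\bibitem{Ho} L. H\"ormander, \emph{The Analysis of Linear Partial
Differential Operators III}, Springer, 1985.

\bibitem{KLS} H. Kekkonen, M. Lassas and S. Siltanen, \emph{Posterior
consistency and convergence rates for Bayesian inversion with hypoelliptic
operators}, Inverse Problems 32 (2016), 085005; arXiv:1507.01772.

\bibitem{KVZ} B. T. Knapik, A. W. van der Vaart and J. H. van Zanten,
\emph{Bayesian inverse problems with Gaussian priors}, Ann. Statist. 39
(2011), 2626--2657.

\bibitem{KSV} G. Koers, B. Szab\'o and A. W. van der Vaart, \emph{Linear
methods for non-linear inverse problems}, arXiv:2411.19797.

\bibitem{Ma} P. Math\'e, \emph{Bayesian inverse problems with non-commuting
operators}, Math. Comp. 88 (2019); arXiv:1801.09540.

\bibitem{Sh} M. A. Shubin, \emph{Pseudodifferential Operators and Spectral
Theory}, 2nd ed., Springer, 2001.

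\bibitem{Ts} A. B. Tsybakov, \emph{Introduction to Nonparametric Estimation},
Springer, 2009.

\end{thebibliography}

\end{document}
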